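# A short proof of the structure theorem for irreducible open graph manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillot proved that an irreducible open graph 3-manifold with no exhaustion by solid tori has a reduced graph structure. We give a short proof that needs no structure theory of noncompact Seifert manifolds. It shows that every graph structure on such a manifold can be reduced by deleting tori.

## 1. Introduction

All 3-manifolds are smooth, connected and orientable. *Open* means noncompact and without boundary. *Irreducible* means that every embedded sphere bounds a ball. *Incompressible* means $\pi_1$-injective. A *Seifert fibration* is a circle bundle over a possibly noncompact 2-orbifold whose singularities are cone points.

Let $\mathcal T$ be a locally finite family of disjoint embedded tori in an open 3-manifold $M$. Choose a locally finite family of disjoint closed tubular neighbourhoods $N(T)$. The *pieces* of $\mathcal T$ are the components of
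$$M\setminus\bigcup_{T\in\mathcal T}\operatorname{int}N(T).$$
A *graph structure* is such a family, possibly empty, together with a Seifert fibration on each piece. It is *reduced* if its tori are incompressible and no proper subfamily of them underlies a graph structure, for any choice of fibrations.

**Theorem.** *Let $M$ be an open irreducible 3-manifold with no exhaustion by solid tori. If $M$ has a graph structure with family of tori $\mathcal T_0$, then it has a reduced graph structure whose tori form a subfamily of $\mathcal T_0$.*

### Previous work

Compact graph manifolds were introduced and classified by Waldhausen [5]. The theorem above, without the assertion about subfamilies, is the main theorem of Maillot [4, Theorem 1.1]. To my knowledge his proof is the only one in the literature. His separate uniqueness theorem [4, Theorem 1.2] is neither used nor reproved here.

Maillot's proof has three parts.

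1. He divides possibly noncompact Seifert manifolds into seven "thin" ones and the "thick" ones. He proves by an infinite sequence of isotopies that thick ones have a unique fibration [4, §2].
2. He eliminates compressible tori. This involves replacing knot exteriors by solid tori, and then excluding meridional fibres by constructing spheres, with cases according to the genus, boundary, ends and cone points of the base [4, §3].
3. He treats successively finite and infinite chains of product pieces, product ends, and twisted $I$-bundles, and then performs a possibly infinite sequence of mergers [4, §4].

### What is new

We first *add* tori, so that all pieces become compact. Two observations then give the theorem.

* **All compressible tori can be discarded at once** (Proposition 2). The resulting pieces are still compact, so each has an incompressible boundary torus. The relevant fibres are therefore nontrivial in $\pi_1M$, which rules out knot exteriors and meridional fibres together. This replaces the surgery and the case analysis of part 2.
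* **A set of the remaining tori can be deleted if and only if each of its finite subsets can** (Proposition 4). Zorn's lemma then gives a reduced structure. This replaces parts 1 and 3.

I keep from [4] the plan of treating compressible tori first and the use of maximal regions bounded by them. Lemma 1 is standard (compare [1, Lemma A.3.1]). The extension step in Proposition 4 is a compact analogue of [4, Lemma 2.7]. No result of [4] is assumed.

## 2. Classical facts

A subset of a Seifert manifold is *saturated* if it is a union of fibres. A torus is *vertical* if it is a union of regular fibres. The *slope* of a circle fibration of a torus is the isotopy class of its unoriented fibres. We call $T^2\times I$ and the orientable twisted $I$-bundle over the Klein bottle *exceptional*. They are circle bundles over the annulus and the Möbius band, respectively.

Besides the loop theorem, we use two textbook facts about a **compact** Seifert manifold $Z$ with nonempty boundary. Both go back to Waldhausen [5]; see also [3, Chapter VI]. The proof in [4] relies on them too, the second in a stronger form.

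**(A)** Any finite union of disjoint incompressible tori in $\operatorname{int}Z$ can be made vertical by an ambient isotopy fixed near $\partial Z$. (See [2, Propositions 1.11 and 1.12]. The horizontal alternative there cannot occur, since a horizontal surface meets $\partial Z$.)

**(B)** If $Z$ is neither a solid torus nor exceptional, any two Seifert fibrations of $Z$ have the same slope on each boundary torus [2, Lemma 1.15].

We also use the usual gluing rules, which hold because a circle fibration of a torus is isotopic to a linear one. Fibrations on the two sides of a torus with the same slope can be glued, after adjusting one of them in a collar. A fibration always extends over an attached collar $T^2\times I$. It extends over an attached solid torus if its slope is not the meridian.

From now on $M$ is as in the theorem. When passing to a subfamily of tori we keep the same neighbourhoods $N(T)$, so pieces can only grow.

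## 3. Discarding the compressible tori

We first make the pieces compact. On the base surface of each noncompact piece of $\mathcal T_0$, choose a smooth proper function to $[0,\infty)$ that is constant on each boundary circle. Choose regular values tending to infinity, avoiding the countably many values taken on boundary circles and cone points. The corresponding level sets consist of two-sided circles and cut the base into compact parts. Since $M$ is orientable, the surfaces above these circles are tori.

Let $\mathcal A$ be the family of all these vertical tori, and give them saturated neighbourhoods $N(T)$. With the restricted fibrations,
$$\mathcal T=\mathcal T_0\cup\mathcal A$$
is a graph structure with compact pieces.

**Lemma 1.** *Every compressible torus in $M$ bounds a compact region that is a solid torus or lies in a ball. Two such regions with disjoint boundaries are nested or disjoint.*

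*Proof.* By the loop theorem the torus has a compressing disc. Surger the torus along a thickening $H\cong D^2\times I$ of this disc. The result is a sphere, which bounds a ball $B$. If $H$ lies outside $B$, the torus bounds the solid torus $B\cup H$. Otherwise it bounds $\overline{B\setminus H}\subset B$.

Let $V,V'$ be two such regions with disjoint boundaries. If each contained the boundary of the other, then $V\cup V'$ would be compact and open in $M$, which is impossible. So, say, $\partial V$ misses $V'$. Then the connected set $V'$ lies inside $V$ or is disjoint from it. ∎

Let $\mathcal I$ be the family of incompressible members of $\mathcal T$.

**Proposition 2.** *Every piece of $\mathcal I$ is compact and has a Seifert fibration that agrees with the given fibrations near its boundary.*

*Proof.* For each compressible $T\in\mathcal T$, let $V_T$ be the compact region bounded by $T$, enlarged by a collar so as to contain $N(T)$ and have as boundary a component of $\partial N(T)$. Every ball in $M$ lies in a solid torus, so by Lemma 1 every $V_T$ lies in a solid torus. In particular $V_T$ contains no incompressible torus. Hence it lies in the interior of a piece of $\mathcal I$.

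Since $M$ has no exhaustion by solid tori, some compact set $K\subset M$ lies in no solid torus. Given $V_T$, choose a compact connected set $L\supset K\cup V_T$. Any $V_{T'}\supset V_T$ meets $L$ without containing it, so $\partial V_{T'}$ meets $L$. By local finiteness there are only finitely many such $T'$. Thus each $V_T$ lies in a maximal one. By Lemma 1 the maximal regions are pairwise disjoint.

Let $Y$ be a piece of $\mathcal I$. Remove from $Y$ the interiors of the maximal regions it contains, and call the result $X$. Every $N(T)$ with $T$ compressible lies in a maximal region, so $X$ is a union of pieces of $\mathcal T$. Also $X$ is connected, because a path in $Y$ can be rerouted along the connected boundaries of the removed regions. So $X$ is a single piece of $\mathcal T$.

It follows that $X$ is compact and has finitely many boundary tori. Therefore
$$Y=X\cup V_1\cup\dots\cup V_k$$
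for finitely many maximal regions $V_i$, and $Y$ is compact.

Since $M$ is open, $\partial Y$ is nonempty. Thus $X$ has a boundary torus that is incompressible in $M$. The regular fibres of $X$ are all freely homotopic up to orientation, so **no regular fibre of $X$ is null-homotopic in $M$**.

Apply this to a fibre on $\partial V_i$. It shows that $V_i$ does not lie in a ball, so $V_i$ is a solid torus. It also shows that the fibre is not a meridian of $V_i$. Hence the fibration of $X$ extends over every $V_i$. ∎

## 4. Removability is a finite condition

Call a subset $\mathcal D\subset\mathcal I$ *removable* if every piece of $\mathcal I\setminus\mathcal D$ admits a Seifert fibration. By Proposition 2, the pieces of $\mathcal I\setminus\mathcal D$ are compact whenever $\mathcal D$ is finite.

**Lemma 3.** *Let $Z\subset Y$ be pieces of two subfamilies of $\mathcal I$, with $Z$ compact. Then any Seifert fibration of $Y$ can be isotoped so that it restricts to a Seifert fibration of $Z$.*

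*Proof.* Taking the preimage of a large compact subsurface of the base, choose a compact connected saturated submanifold $Y_0$ that is a neighbourhood of $Z$ in $Y$. Since $M$ is open, $\partial Y_0$ is nonempty. Each component of $\partial Z$ is either a component of $\partial Y$, hence already vertical, or an incompressible torus in $\operatorname{int}Y_0$.

By (A), we can isotope the fibration inside $\operatorname{int}Y_0$ so that all of $\partial Z$ is vertical. Then $Z$ is saturated. ∎

**Proposition 4.** *A subset $\mathcal D\subset\mathcal I$ is removable if and only if all its finite subsets are removable.*

*Proof.* Suppose that $\mathcal D$ is removable and $\mathcal F\subset\mathcal D$ is finite. Each piece of $\mathcal I\setminus\mathcal F$ is compact and lies in a piece of $\mathcal I\setminus\mathcal D$. It is therefore Seifert by Lemma 3.

Conversely, suppose that all finite subsets of $\mathcal D$ are removable, and let $Y$ be a piece of $\mathcal I\setminus\mathcal D$. Write the countable set $\mathcal D$ as an increasing union of finite sets $\mathcal D_n$. Fix a piece of $\mathcal I$ in $Y$, and let $Z_n$ be the piece of $\mathcal I\setminus\mathcal D_n$ containing it. Then
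$$Z_1\subset Z_2\subset\cdots$$
are compact Seifert manifolds with nonempty incompressible boundary. In particular none is a solid torus. By local finiteness, every compact subset of $Y$ lies in some $Z_n$.

After passing to a subsequence, either no $Z_n$ is exceptional, or all are diffeomorphic to the same exceptional manifold. We claim that in both cases *every Seifert fibration $p$ of $Z_n$ extends to $Z_{n+1}$*.

In the first case, Lemma 3 gives a fibration $q$ of $Z_{n+1}$ that restricts to a fibration of $Z_n$. By (B), $p$ and $q$ have the same slopes on $\partial Z_n$. Glue $p$ on $Z_n$ to $q$ on the rest, adjusting $q$ in a collar.

In the second case, view $Z_{n+1}$ as a circle bundle over an annulus or Möbius band $S$. By Lemma 3 we may assume that $Z_n$ is the preimage of a connected subsurface $S'\subset S$. By incompressibility, no boundary circle of $S'$ bounds a disc in $S$. These circles are two-sided, so they are parallel to components of $\partial S$. Since $S'$ has as many boundary circles as $S$, its complement consists of collars of boundary circles. So $Z_{n+1}$ is $Z_n$ with collars attached, and $p$ extends. This proves the claim.

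Now choose a fibration of $Z_1$ and extend it successively to $Z_2,Z_3,\dots$. Each extension leaves the previous fibration unchanged, and the interiors of the $Z_n$ relative to $Y$ cover $Y$. The union of these fibrations is thus a Seifert fibration of $Y$. ∎

## 5. Proof of the theorem

The set $\mathcal I\cap\mathcal A$ is removable. Indeed, the fibrations of Proposition 2 agree with the original ones near the boundary, so they fit together with the original fibrations on the saturated neighbourhoods $N(T)$, $T\in\mathcal I\cap\mathcal A$.

The union of a chain of removable sets is removable by Proposition 4, because each finite subset of the union lies in a member of the chain. By Zorn's lemma there is a maximal removable set $\mathcal D\supset\mathcal I\cap\mathcal A$.

Put $\mathcal R=\mathcal I\setminus\mathcal D$. Then $\mathcal R\subset\mathcal T_0$, its tori are incompressible, and its pieces are Seifert. If a proper subfamily $\mathcal R'\subsetneq\mathcal R$ had only Seifert pieces, then $\mathcal I\setminus\mathcal R'$ would be a removable set strictly containing $\mathcal D$. Hence $\mathcal R$ underlies a reduced graph structure. ∎
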